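\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathbf A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cI}{\mathcal I}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\tO}{\widetilde O}

\begin{document}

\title[Cone Restriction without Polynomial Partitioning]{Cone Restriction Estimates in Higher Dimensions without Polynomial Partitioning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of X.~Wang's cone restriction estimates in $\R^n$, $n\ge4$, in a somewhat larger range of exponents. Polynomial partitioning, transverse equidistribution and the nested polynomial Wolff axioms are replaced by cone decoupling, H\"older's inequality and two elementary incidence bounds for light rays.
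\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement of results}
We give a short proof of the cone restriction estimates of X.~Wang \cite{XW1}. Throughout, $n\ge4$ and
\[
E_{\mathcal C}f(x',x_n):=\int_{1\le|\xi|\le2}e^{i(x'\cdot\xi+x_n|\xi|)}f(\xi)\,d\xi
\]
is the extension operator of the truncated cone in $\R^n$. The problem is to decide for which exponents one has
\begin{equation}\label{global}
\|E_{\mathcal C}f\|_{L^p(\R^n)}\lesssim\|f\|_{L^q}.
\end{equation}

\begin{conjecture}[Stein \cite{S}]\label{conj}
The estimate \eqref{global} holds if $p>\frac{2(n-1)}{n-2}$ and $\frac{n-2}{q'}\ge\frac np$.
\end{conjecture}

Write $\bar p:=\frac12-\frac1p$ and $\bar q:=\frac12-\frac1q$. For $k\ge3$ consider the condition
\begin{equation}\tag{$N_k$}
n\bar p+(n-k+1)\bar q\ge1,\qquad\text{that is,}\qquad \frac np\le\frac{2n-k-1}2-\frac{n-k+1}q,
\end{equation}
and let $(N_2)$ mean $(N_3)$. Thus $(N_3)$ is the second condition of Conjecture~\ref{conj}. Its boundary is the \emph{scaling line}.

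Wolff \cite{Wol} proved the conjecture for $n=4$. Ou and Wang \cite{OW} proved it for $n=5$, and in general they worked under $(N_k)$ with $p>\frac{2(n+k)}{n+k-2}$. To state the improvement in \cite{XW1}, put
\[
a_{n,k}:=(k-1)\prod_{i=k}^{n-2}\frac{2i}{2i+1},\qquad p(n,k):=2+\frac{12}{4n-5+2a_{n,k}},
\]
\[
\frac1{q(n,k)}:=\frac1{p(n,k)}+\frac1{4n-8}\Big(\frac6{p(n,k)}-1\Big).
\]
Let $p_{n,k}(q):=p(n,k)$ for $q\ge q(n,k)$. For $2\le q\le q(n,k)$, let $1/p_{n,k}(q)$ be affine in $1/q$, with $p_{n,k}(2)=\frac{2(n+k)}{n+k-2}$.

\begin{theorem}[\cite{XW1}, Theorem 1.5]\label{wang}
Let $2\le k\le n-2$ and $2\le q\le p$. If $p>p_{n,k}(q)$ and $(N_k)$ holds, then \eqref{global} holds, unless $(n,p,q)$ is $(4,3,3)$ or $(5,\frac83,\frac83)$.
\end{theorem}

The two exceptions are not listed in \cite{XW1}, but they are necessary. They satisfy the hypotheses with $k=2$ and $k=3$ respectively, and both have $p=\frac{2(n-1)}{n-2}$. At this exponent \eqref{global} is false: for a smooth bump $f$, stationary phase gives $|E_{\mathcal C}f|\gtrsim R^{-(n-2)/2}$ on a set of measure $\sim R^{n-1}$ in every large dyadic shell $|x|\sim R$.

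We deduce Theorem~\ref{wang} from a stronger statement that needs only two values of $k$. Define
\[
s_3:=\begin{cases}6&\text{if }n=4,\\[2pt] \frac{3n+1}2+\frac{n-5}{6n-2}&\text{if }n\ge5,\end{cases}
\qquad\qquad s_5:=\frac{11n+1}7 .
\]

\begin{theorem}\label{main}
Let $k=3$, or let $k=5$ and $n\ge10$. If $q\ge2$, $\bar p>1/s_k$ and $(N_k)$ holds, then \eqref{global} holds.
\end{theorem}

For $n=4,5$ we have $s_3=2n-2$, so the theorems of Wolff and Ou--Wang on Conjecture~\ref{conj} are included. Taking $k=5$ and $q=p$ gives the following, which contains the range $p>2+2.596\ldots n^{-1}+O(n^{-2})$ of \cite{XW1}.

\begin{corollary}
If $n\ge10$, then \eqref{global} holds for $q=p>2+\frac{28}{11n-13}$.
\end{corollary}

The core of Theorem~\ref{main} is a local estimate.

\begin{proposition}\label{local}
Let $k$ be as in Theorem~\ref{main}, and define $p,q$ by
\begin{equation}\label{corner}
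\bar p=\frac1s,\qquad \bar q=\frac\gamma s,\qquad\text{where}\quad s:=s_k,\quad\gamma:=\frac{s-n}{n-k+1}.
\end{equation}
Then $\|E_{\mathcal C}f\|_{L^p(B_R)}\lesssim_\varepsilon R^\varepsilon\|f\|_q$ for all $\varepsilon>0$ and $R\ge1$.
\end{proposition}

These exponents give equality in $(N_k)$. They satisfy $0<\gamma\le1$ and $s>n$, so $2<q\le p<p_0:=\frac{2n}{n-2}$.

The proof in \cite{XW1} runs Guth's polynomial partitioning \cite{G} through two recursive algorithms, following Hickman--Zahl \cite{HZ}. It relies on the transverse equidistribution estimates of \cite{OW} and on the nested polynomial Wolff axioms \cite{Z}. A second route has opened recently. OpenAI \cite{OAI} has released a proof of the local smoothing conjecture in every dimension; see \cite{XW3} for an exposition. Through the implications of Tao \cite{T} and Nicola \cite{N}, that result leads to Conjecture~\ref{conj}. We therefore claim no record exponents. Our aim is a simple proof, and we use none of these results. The only substantial input to Proposition~\ref{local} is the cone decoupling theorem of Bourgain and Demeter \cite{BD}. The passage to \eqref{global} uses a covering lemma of Tao, the Strichartz estimate and, on the scaling line only, Wolff's bilinear estimate, which \cite{OW,XW1} need there too.

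Our framework is that of H.~Wang and Wu \cite{WW}, who combined refined decoupling with two-ends incidence bounds and obtained the exponent $2+\frac{28}{11n}+O(n^{-2})$ for the paraboloid. The closest earlier work on the cone is that of Gan, He, Li and Wu \cite{GHLW} on local smoothing. They use a hairbrush of light rays, which goes back to \cite{Wol}, and they count intersections of transverse planks inside $R^{1/2}$-cubes. We take both ideas from them. For the paraboloid, X.~Wang \cite{XW2} combined the method of \cite{WW} with the broad--narrow argument of Bourgain and Guth \cite{BG}, using geometric means over transverse families as we do.

Two observations allow us to reach Theorem~\ref{wang} in every dimension. The first concerns the thinness of conical wave packets. If $M$ planks cross an $R^{1/2}$-cube, a typical point of the cube lies in only $R^{-1/2}M$ of them. Points where three transverse families exceed this average are so rare that H\"older's inequality disposes of them. This gains a full factor $R^{-1/2}$ in refined decoupling, without the broad estimates from polynomial partitioning that enter \cite{GHLW}. The second is that the sum-difference argument of Katz and Tao \cite{KT1,KT2} improves for light rays, and that its loss in the density of the shading can be halved.

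\subsection{Structure of the article}
Section~\ref{prelim} sets up wave packets and refined decoupling, and reduces Proposition~\ref{local} to a broad estimate. Section~\ref{twoends} proves the incidence bounds and the broad estimate. Section~\ref{complete} deduces Theorems~\ref{main} and~\ref{wang}.

\subsection{Notational Conventions}
Points of $\R^n$ are written $z=(x,u,t)\in\R^{n-2}\times\R\times\R$. A \emph{slab} is a set on which $t$ ranges over an interval, and $S_R:=\{|t|\le R\}$. The scale $R$ is a large power of $4$, and $\delta:=R^{-1/2}$. We fix a small $\eta>0$ and a large power of two $K$, both independent of $R$. The number $D$ is a power of $4$ with $D\sim R^\eta$. Constants in $\lesssim$ may depend on $\eta$ and $K$ unless we say otherwise. We write $A\lessapprox B$ if $A\lesssim R^{C\eta}B$ with $C$ depending only on $n$. Until Section~\ref{complete}, the parameters $k,s,\gamma,p,q$ are those of Proposition~\ref{local}.

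\section{Preliminaries}\label{prelim}

\subsection{Lorentz Rescaling}
On the half $\xi_{n-1}\ge0$, put $r=|\xi|+\xi_{n-1}$ and $v=(\xi_1,\dots,\xi_{n-2})/r$. A fixed linear map takes $(\xi,|\xi|)$ to $r\Gamma(v)$, where $\Gamma(v):=(v,1,|v|^2)$. After reflections it therefore suffices to study
\[
Ef(z):=\int e^{irz\cdot\Gamma(v)}f(v,r)\,dv\,dr,\qquad \operatorname{supp}f\subset\Omega:=[0,1]^{n-2}\times[1,4].
\]
A \emph{sector} $\tau$ of width $\sigma$ consists of the points $(v,r)$ with $v$ in a dyadic cube $v_\tau+[0,\sigma)^{n-2}$. Put $f_\tau:=f1_\tau$ and $\tilde f(v,r):=f_\tau(v_\tau+\sigma v,r)$. Then
\begin{equation}\label{rescale}
Ef_\tau(z)=\sigma^{n-2}E\tilde f(\cL_\tau z),\qquad
\cL_\tau z:=\big(\sigma(x+2tv_\tau),\ z\cdot\Gamma(v_\tau),\ \sigma^2t\big).
\end{equation}
We have $\det\cL_\tau=\sigma^n$, and $|\cL_{\tau'}z|\lesssim|\cL_\tau z|$ for $\tau'\subset\tau$.

The letter $\theta$ always denotes a sector of width $\delta$. We induct with the norm
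\[
\|f\|_{q,R}:=\Big(\delta^{n-2}\sum_\theta\big(\delta^{-(n-2)}\|f_\theta\|_2^2\big)^{q/2}\Big)^{1/q}.
\]
By H\"older's inequality it increases with $R$, and $\|f\|_2\lesssim\|f\|_{q,R}\lesssim\|f\|_q$. Let $\A(R)$ be the best constant in
\[
\|Ef\|_{L^p(S_R)}\le\A(R)\|f\|_{q,R},\qquad\operatorname{supp}f\subset\Omega .
\]
Proposition~\ref{local} will follow from $\A(R)\lesssim_\varepsilon R^\varepsilon$.

Let $\Omega^*:=[-11,11]^{n-2}\times[\frac14,16]$. By modulation, integer translation in $v$ and dilation in $r$,
\begin{equation}\label{anyslab}
\|Eg\|_{L^p(I)}\lesssim\A(R)\|g\|_{q,R}
\end{equation}
for every $g$ supported in $\Omega^*$ and every slab $I$ of height $O(R)$. For such $g$ and any slab $I$ of height $h$, Plancherel's theorem at fixed $t$ gives
\begin{equation}\label{L2}
\|Eg\|_{L^2(I)}^2\lesssim h\|g\|_2^2 .
\end{equation}
Together with $\|Eg\|_\infty\lesssim\|g\|_2$, this shows that $\A(R)$ is finite.

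\subsection{Wave Packet Decomposition}
Fix a smooth $\psi$ that equals $1$ on $[0,4]^{n-2}\times[1,4]$ and is supported in $[-1,5]^{n-2}\times[\frac12,6]$. For a sector $\theta$ meeting $\Omega$, use the coordinates $(\zeta,r)$ with $\zeta=r(v-v_\theta)/\delta$. For $T=(\theta,j)$ with $j\in\Z^{n-1}$, put
\[
\phi_T:=\delta^{-(n-2)}\psi(\zeta,r)e^{-ij\cdot(\zeta,r)} .
\]
Expanding each $f_\theta$ in a Fourier series in $(\zeta,r)$ gives $f=\sum_Ta_T\phi_T$. Let $\pi_\theta z$ denote the first $n-1$ coordinates of $\cL_\theta z$. The phase of $E\phi_T(z)$ is $(\pi_\theta z-j)\cdot(\zeta,r)+(t/R)|\zeta|^2/r$, so integration by parts gives
\begin{equation}\label{decay}
|E\phi_T(z)|\lesssim_\nu(1+|t|/R)^\nu(1+|\pi_\theta z-j|)^{-\nu}\qquad\text{for all }\nu.
\end{equation}
We also write $T$ for the \emph{plank} $\{z\in S_R:|\pi_\theta z-j|\le R^\eta\}$, and $\theta(T)$ for its sector. It lies within $O(D)$ of a hyperplane normal to $\Gamma(v_\theta)$. It also lies within $O(DR^{1/2})$ of a line with direction
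\[
e(v_\theta),\qquad e(v):=(-2v,|v|^2,1).
\]
For any coefficients $a=(a_T)$, define
\[
\|a\|:=\delta^{-(n-2)/q'}\Big(\sum_\theta\Big(\sum_{\theta(T)=\theta}|a_T|^2\Big)^{q/2}\Big)^{1/q}.
\]
Parseval's identity, \eqref{decay} and $2\le q\le p$ give the following three facts, in that order.
\begin{itemize}
\item[(W1)] The coefficients of $f$ satisfy $\|a\|\sim\|f\|_{q,R}$. For arbitrary coefficients, $g=\sum a_T\phi_T$ is supported in $\Omega^*$, with $\|g\|_{q,R}\lesssim\|a\|$ and $\|g\|_2^2\lesssim\delta^{-(n-2)}\sum|a_T|^2$.
\item[(W2)] $\sum_{T\not\ni z}|E\phi_T(z)|\lesssim R^{-10n}$ for $z\in S_R$, and $\int_{S_R\setminus T}|E\phi_T|\lesssim R^{-10n}$.
\item[(W3)] If each plank belongs to at most $J$ of the sets $\mathbb S_1,\mathbb S_2,\dots$, then $\sum_l\|a1_{\mathbb S_l}\|^p\le J^{p/2}\|a\|^p$.
\end{itemize}

\subsection{Refined Decoupling}
We use the decoupling theorem in its usual local form.

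\begin{theorem}[\cite{BD}, Theorem 1.2]\label{dec}
Let $2\le p_1\le p_0$. For each sector $\tau$ of width $\Lambda^{-1}$, let $g_\tau$ be supported in the part of $\Omega^*$ within $O(\Lambda^{-1})$ of $\tau$. If $B$ is a cube of side $\Lambda^2$ and $w_B(z):=(1+\Lambda^{-2}\operatorname{dist}(z,B))^{-\nu'}$, then
\[
\Big\|\sum_\tau Eg_\tau\Big\|_{L^{p_1}(B)}\le C_{\varepsilon,\nu'}\Lambda^\varepsilon\Big(\sum_\tau\|Eg_\tau\|_{L^{p_1}(w_B)}^2\Big)^{1/2}
\]
for all $\varepsilon,\nu'>0$.
\end{theorem}

The next lemma is the refined decoupling inequality. It is due to Guth--Iosevich--Ou--Wang \cite{GIOW} and Du--Zhang for the paraboloid; for the cone see \cite{GGGHMW,GHLW}. We include a proof, which is the usual iteration written with weights.

\begin{lemma}\label{refined}
Let $F=\sum_{T\in\mathbb S}a_TE\phi_T$ with $\mathbb S$ finite and $|a_T|\le1$. Suppose that each point of $X\subset S_R$ lies in at most $\mu$ planks of $\mathbb S$, where $\mu\ge1$. Then
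\[
\int_X|F|^{p_0}\lessapprox\mu^{p_0/2-1}\delta^{-n}\,\#\mathbb S .
\]
\end{lemma}

\begin{proof}
Choose $\nu$ large in terms of $\eta$, and then a large power of two $\Lambda$. For a sector $\tau$, let $F_\tau$ be the part of $F$ with $\theta(T)\subset\tau$. We ignore sectors for which this sum is empty. Put
\[
W_\tau(z):=\sum_{(\theta,j)\in\mathbb S,\ \theta\subset\tau}(1+\Lambda^{-2}|\pi_\theta z-j|)^{-\nu},\qquad
\chi(z):=(1+\Lambda^{-2}|t|/R)^{-\nu p_0-2},
\]
and $J_\tau:=\int|F_\tau|^{p_0}W_\tau^{1-p_0/2}\chi$.

Let $\tau$ have width $\sigma\ge\Lambda\delta$, and let $\tau'$ range over its subsectors of width $\sigma/\Lambda$. Tile $\R^n$ by boxes $\Delta=\cL_\tau^{-1}B$, where $B$ is a cube of side $\Lambda^2$. Since $|\cL_\theta z|\lesssim|\cL_\tau z|$, the values of $W_{\tau'}$ or $\chi$ at two points $z,z'$ differ by a factor of at most $C(1+\Lambda^{-2}|\cL_\tau(z-z')|)^{C}$, with $C$ independent of $\Lambda$. Let $z_\Delta$ be the center of $\Delta$ and put $w_\Delta:=w_B\circ\cL_\tau$. Theorem~\ref{dec}, \eqref{rescale} and H\"older's inequality with $W_\tau=\sum W_{\tau'}$ give
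\[
\int_\Delta|F_\tau|^{p_0}\le C\Lambda^{\eta p_0}\,W_\tau(z_\Delta)^{p_0/2-1}\sum_{\tau'}W_{\tau'}(z_\Delta)^{1-p_0/2}\int|F_{\tau'}|^{p_0}w_\Delta .
\]
Multiply by $(W_\tau^{1-p_0/2}\chi)(z_\Delta)$ and sum over $\Delta$, taking $\nu'$ large. This gives $J_\tau\le C\Lambda^{\eta p_0}\sum J_{\tau'}$, with $C$ independent of $\Lambda$. As $p_0\le4$, the constant is at most $\Lambda^{5\eta}$ once $\Lambda$ is large.

Split $F$ into $O_\Lambda(1)$ sectors whose width is $\delta$ times a power of $\Lambda$. On $X$ we have $\chi\gtrsim1$ and $W_\tau\lesssim\mu$. Iterating, we get $\int_X|F|^{p_0}\lessapprox\mu^{p_0/2-1}\sum_\theta J_\theta$. Finally, $|F_\theta|\lesssim(1+|t|/R)^\nu W_\theta$ by \eqref{decay}, and $W_\theta\lesssim1$. Hence $\sum_\theta J_\theta\lesssim\sum_\theta\int W_\theta(1+|t|/R)^{-2}\lesssim\delta^{-n}\#\mathbb S$.
\end{proof}

\subsection{Reduction to Broad Estimates}
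Call sectors $\tau_1,\dots,\tau_k$ of width $K^{-1}$ \emph{transverse} if $\Gamma(v_1),\dots,\Gamma(v_k)$ are linearly independent whenever each $v_i$ lies in the closed cube of $\tau_i$. By compactness, $|\Gamma(v_1)\wedge\dots\wedge\Gamma(v_k)|\gtrsim1$ and $|v_i-v_{i'}|\gtrsim1$ for $i\ne i'$, with constants depending on $K$.

\begin{lemma}\label{narrow}
There is $C_0=C_0(n)$ such that any family of more than $C_0K^{k-3}$ sectors of width $K^{-1}$ in $\Omega$ contains a transverse $k$-tuple.
\end{lemma}

\begin{proof}
Constants in this proof are independent of $K$. A line meets a paraboloid at most twice. So any three sectors with disjoint closures are transverse, which settles $k=3$.

Let $k=5$, and consider a family with no transverse tuple. Choose five corners $v_1,\dots,v_5$ of its sectors that maximize $|\Gamma(v_1)\wedge\dots\wedge\Gamma(v_5)|$. Their sectors are not transverse, so after relabeling $\Gamma(v_5)$ is within $O(K^{-1})$ of the span of the other four vectors. By maximality, $\Gamma(v)$ is within $O(K^{-1})$ of a fixed four-dimensional space containing $\Gamma(v_1)$, for every $v$ in every sector of the family. (If the maximum is zero, use a four-dimensional space containing all the $\Gamma(v_\tau)$.)

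Translations in $v$ act linearly on $\Gamma(v)$, so we may assume $v_1=0$. Then $(v,|v|^2)$ is within $O(K^{-1})$ of a three-dimensional space. That space is a hyperplane in $\Pi\times\R$ for some three-dimensional $\Pi\subset\R^{n-2}$. Hence $\operatorname{dist}(v,\Pi)\lesssim K^{-1}$, and the projection $v'$ of $v$ to $\Pi$ satisfies
\[
\big|\,c\cdot v'+c'|v'|^2\big|\lesssim K^{-1}
\]
for a fixed unit vector $(c,c')\in\Pi\times\R$. The bounded solutions $v'$ have measure $O(K^{-1})$. Indeed, if $c'$ is small the derivative in the direction $c$ is $\sim1$, and otherwise the solutions form a spherical shell. So the $v$'s fill a set of measure $O(K^{-(n-4)})$, and there are $O(K^2)$ sectors.
\end{proof}

From now on $B$ denotes a dyadic cube of side $K^2$. For a union $X$ of such cubes and a tuple $\vec F=(F_1,\dots,F_k)$, put
\[
\Br(\vec F;X):=\Big(\sum_{B\subset X}\min_{i}\|F_i\|_{L^p(B)}^p\Big)^{1/p}.
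\]

\begin{proposition}\label{broad}
If $\tau_1,\dots,\tau_k$ are transverse and $F_i=Ef_{\tau_i}$, then
\[
\Br(\vec F;S_R)\lesssim\big((\log R)^2\A(R/D)+R^{C\eta}\big)\|f\|_{q,R},
\]
where $C$ depends only on $n$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{local}, assuming Proposition~\ref{broad}]
For each $B$, order the sectors of width $K^{-1}$ by the size of $\|Ef_\tau\|_{L^p(B)}$. Apply Theorem~\ref{dec} and H\"older's inequality to the largest $C_0K^{k-3}+1$ of them. By Lemma~\ref{narrow}, every remaining term is at most the minimum over some transverse tuple. Thus
\[
\|Ef\|_{L^p(B)}\le C_\varepsilon K^{\varepsilon+(k-3)\bar q}\Big(\sum_\tau\|Ef_\tau\|_{L^p(w_B)}^q\Big)^{1/q}+K^{n}\max_{\text{transverse}}\ \min_i\|Ef_{\tau_i}\|_{L^p(B)} .
\]
Take the $\ell^p$ norm over $B\subset S_R$, using Minkowski's inequality ($q\le p$) and $\sum_Bw_B\le C(1+|t|/R)^{-2}$. By \eqref{rescale}, on any translate $I$ of $S_R$,
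\[
\|Ef_\tau\|_{L^p(I)}\le K^{1-n\bar p-(n-2)\bar q}\A(R/K^2)\|f_\tau\|_{q,R}.
\]
Also $\sum_\tau\|f_\tau\|_{q,R}^q=\|f\|_{q,R}^q$. Equality in $(N_k)$ makes the powers of $K$ cancel, so
\[
\A(R)\le C_\varepsilon K^\varepsilon\A(R/K^2)+C_{K,\eta}\big((\log R)^2\A(R/D)+R^{C\eta}\big).
\]
Choose $K$ with $C_\varepsilon K^{-\varepsilon}\le\frac13$, and $\eta$ with $C\eta<\varepsilon$. For large $R$ we have $C_{K,\eta}(\log R)^2D^{-\varepsilon}\le\frac13$. Induction on $R$ now gives $\A(R)\lesssim R^\varepsilon$.
\end{proof}

\section{Finding Two-Ends Structure}\label{twoends}

\subsection{Incidence Estimates for Light Rays}
In this subsection space is rescaled by $R^{-1}$. Let $\mathcal P$ be a $\delta$-separated set of $P$ points in $[-1,1]^n$. For $i=1,2$, let $\T_i$ be a family of at most $N_i\le R^{O(1)}$ lines, with repetitions allowed. Each line $T$ has direction $e_T=e(v_T)$ with $v_T\in\delta\Z^{n-2}\cap[0,1]^{n-2}$, and $O(m_i)$ lines of $\T_i$ share any one direction. Assume $|v_T-v_{T'}|\gtrsim1$ for $T\in\T_1$ and $T'\in\T_2$. A point of $\mathcal P$ is \emph{on} $T$ if it is within $O(D\delta)$ of $T$.

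\begin{lemma}\label{incidence}
Let $L_i,M_i\ge1$ and $\lambda_i:=\delta L_i$. Suppose that:
\begin{itemize}
\item[(i)] each $T\in\T_i$ has a set $Z(T)$ of at least $L_i$ points on it, and any slab of height $1/D$ contains a proportion $O(1/\log R)$ of $Z(T)$;
\item[(ii)] there are $\gtrapprox P$ points that are on at least $M_1$ lines of $\T_1$ and at least $M_2$ lines of $\T_2$.
\end{itemize}
Then
\begin{align}
M_1M_2L_2&\lessapprox N_1m_2,\label{hair}\\
(M_1M_2)^2L_1^5L_2^2\,(\lambda_1\lambda_2)^{(n-2)/2}&\lessapprox\delta^{-2}P^3(m_1m_2)^2.\label{sumdiff}
\end{align}
\end{lemma}

Inequality \eqref{hair} is the hairbrush bound. Inequality \eqref{sumdiff} adapts \cite{KT1,KT2}, in the language of entropy (compare \cite{GR}). For discrete random variables write $[U\mid V]:=\exp H(U\mid V)$, where $H$ is Shannon entropy. Besides the chain rule, we use two standard facts.
\begin{itemize}
\item[(E1)] Suppose $U$ takes $R^{O(1)}$ values. If, outside an event of probability $O(1/\log R)$, each value of $V$ leaves at most $J$ possibilities for $U$, then $[U\mid V]\lesssim J$. (Condition on whether the event occurs.)
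\item[(E2)] If $V_1,V_2$ are conditionally independent given $U$, and $W$ is a function of $U$, then
\[
[U\mid V_1,W]\,[U\mid V_2,W]\le[U\mid W]\,[U\mid V_1,V_2,W].
\]
(This is a rearrangement of $H(V_1,V_2\mid W)\le H(V_1\mid W)+H(V_2\mid W)$.)
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{incidence}]
Write $\tO(\delta)$ for a quantity of size $\lessapprox\delta$. Say that one object \emph{determines} another if it leaves $\lessapprox1$ possibilities for it. We need two geometric facts.
\begin{itemize}
\item[(G1)] If $z,z'$ are on $T$, then $z-z'=(t-t')e_T+\tO(\delta)$. In particular, two points with $|t-t'|\ge1/D$ are on $\lessapprox m_i$ common lines of $\T_i$.
\item[(G2)] Fix $w\in\R^n$ and a line $T$ of one family. There are $\lessapprox1$ points $z$ on $T$ such that $w-z=\beta e_{T'}+\tO(\delta)$ for some line $T'$ of the other family and some $\beta$ with $1\lessapprox|\beta|\lessapprox1$.
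\end{itemize}
Fact (G1) is immediate. For (G2), the quadratic form $\mathsf q(z):=|x|^2-4ut$ satisfies
\[
\mathsf q(\beta e_{T'}-he_T)=4\beta h|v_T-v_{T'}|^2 .
\]
So every such point has $\mathsf q(w-z)=\tO(\delta)$. If $z$ and $z+he_T+\tO(\delta)$ are two of them, the same identity gives $h=\tO(\delta)$.

Choose $z_0$ uniformly among the points in (ii). Next choose $T_1\in\T_1$ and $T_2\in\T_2$ through $z_0$, and then $z_1,z_3\in Z(T_1)$ and $z_2\in Z(T_2)$. Each choice is uniform and conditionally independent of the others at its stage. Let $t_j$ be the last coordinate of $z_j$. By (i), the \emph{good event}
\[
|t_1-t_0|,\ |t_2-t_0|,\ |t_3-t_0|,\ |t_1-t_3|\ \ge\ 1/D
\]
has probability $1-O(1/\log R)$. By (E1), we may assume that it occurs whenever we bound an entropy by counting possibilities.

\smallskip
\emph{Step 1: the hairbrush.} The pair $(T_1,z_2)$ determines $z_0$ by (G2). Then (G1) leaves $\lessapprox m_2$ choices for $T_2$. Hence
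\[
PM_1M_2L_2\lessapprox[z_0,T_1,T_2,z_2]\lessapprox N_1Pm_2,
\]
which is \eqref{hair}.

\smallskip
\emph{Step 2: the pivot.} On the good event put $c:=(t_1-t_3)/(t_1-t_0)$, and let $\beta$ be $c(t_2-t_0)$ rounded to $\delta\Z$. Then $1\lessapprox|c|,|\beta|\lessapprox1$. Off the good event put $\beta:=0$. Let $w$ be $z_3+\beta e_{T_2}$ rounded to $\delta\Z^n$, and set
\[
U:=(z_0,T_1,T_2,z_3,\beta),\qquad Y:=(z_1,z_2).
\]
Thus $w$ is a function of $U$. On the good event, (G1) gives
\[
w=z_3+c(z_2-z_0)+\tO(\delta)=z_1+c(z_2-z_1)+\tO(\delta).
\]
So $Y$ leaves $\lessapprox\delta^{-1}$ possibilities for $w$, and
\begin{equation}\label{e1}
[U\mid Y,w]=\frac{[U,Y]}{[Y,w]}\gtrapprox\frac{PM_1M_2L_1^2L_2}{P^2\delta^{-1}} .
\end{equation}

\smallskip
\emph{Step 3: the fibers of $w$.} Let $\tilde T$ be a conditionally independent copy of $T_1$ given $z_3$. By (G2), the pair $(w,\tilde T)$ determines $z_3$. Also $[z_3\mid\tilde T]=[z_3\mid T_1]\ge L_1$. Hence (E2) gives $[z_3\mid w]\lessapprox P/L_1$.

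The pair $(w,z_3)$ determines $\beta$ and the direction of $T_2$, which leaves $\lessapprox m_2$ choices for $T_2$. Then $(z_3,T_2)$ determines $z_0$ by (G2), and (G1) leaves $\lessapprox m_1$ choices for $T_1$. Therefore
\begin{equation}\label{e2}
[U\mid w]\lessapprox Pm_1m_2/L_1 .
\end{equation}

\smallskip
\emph{Step 4: two copies of $Y$.} Let $Y'=(z_1',z_2')$ be a conditionally independent copy of $Y$ given $U$. Put $h:=R^{-C\eta}\lambda_1\lambda_2$ with $C$ large, so that $h\le1$. Let $\Theta$ be the dyadic cube of side $\sim\min(1,\delta/h)$ that contains $v_{T_1}$. We claim that
\begin{equation}\label{cap}
[\Theta\mid z_1,z_1']\lessapprox1.
\end{equation}
This is trivial if $h\le\delta$, so let $h>\delta$. Condition on $(z_0,T_1,T_2,z_3)$. Since $\beta$ takes $\lessapprox\delta^{-1}$ values, outside an event of total probability $O(1/\log R)$ it takes a nonzero value whose conditional probability is $\gtrapprox\delta$. Such a value and $z_1$ fix $t_2$ up to $\tO(\delta)$, and so determine $z_2$. Thus, given such a $U$, each value of $z_1$ has probability $\lessapprox(\delta L_1L_2)^{-1}$. A slab of height $2h$ contains $\lessapprox h/\delta$ points on $T_1$. So the probability that $|t_1-t_1'|\le h$ is $\lessapprox h/(\lambda_1\lambda_2)$, which is $O(1/\log R)$ for large $C$. When $|t_1-t_1'|>h$, the pair $(z_1,z_1')$ determines $\Theta$ by (G1). This proves \eqref{cap}.

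The points $z_1,z_3$ are independent and identically distributed given $T_1$. The cube $\Theta$ contains $O(h^{-(n-2)})$ directions. By (E2) and (G1),
\[
[T_1\mid z_1,\Theta]^2\le[T_1\mid\Theta]\,[T_1\mid z_1,z_3]\lessapprox m_1h^{-(n-2)}\cdot m_1 .
\]
With \eqref{cap}, this gives $[T_1\mid z_1,z_1']\lessapprox m_1(\lambda_1\lambda_2)^{-(n-2)/2}$. Once $T_1$ is known, (G2) shows that $z_2$ determines $z_0$, and that $w$ determines $z_3$ and hence $\beta$. There remain $\lessapprox m_2$ choices for $T_2$. Therefore
\begin{equation}\label{e3}
[U\mid Y,Y',w]\lessapprox m_1m_2(\lambda_1\lambda_2)^{-(n-2)/2}.
\end{equation}
Finally, (E2) gives $[U\mid Y,w]^2\le[U\mid w]\,[U\mid Y,Y',w]$. Inserting \eqref{e1}, \eqref{e2} and \eqref{e3} yields \eqref{sumdiff}.
\end{proof}

\subsection{The Two-Ends Reduction}
We begin the proof of Proposition~\ref{broad}. Write $F_i=\sum_{\theta(T)\subset\tau_i}a_TE\phi_T$, and tile $S_R$ by cubes $\Box$ of side $2R$. On each $\Box$, delete the planks that miss $\Box$. By (W2) and Schur's test, this changes $F_i$ by $O(\|a\|)$ in $L^p(S_R)$. Each plank meets $O(1)$ of the cubes. By (W1) and (W3), it therefore suffices to show that
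\begin{equation}\label{goal}
\Br(\vec F;\Box)\lesssim(\log R)^2\A(R/D)+R^{C\eta}
\end{equation}
when $\|a\|=1$ and $a$ is supported on the $O(R^n)$ planks that meet one cube $\Box$.

We have $|a_T|\le1$, and we may discard the coefficients smaller than $R^{-10n}$. We may also assume that $\Br(\vec F;\Box)\ge1$. By dyadic pigeonholing, there are $b\ge R^{-n}$ and a family $\cQ$ of $P$ dyadic cubes $Q\subset\Box$ of side $R^{1/2}$ with
\begin{equation}\label{pigeon}
\Br(\vec F;Q)\sim b\quad\text{for }Q\in\cQ,\qquad\qquad\Br(\vec F;\Box)^p\lesssim Pb^p\log R .
\end{equation}
The tails in (W2) are much smaller than $b$, and we ignore them.

Cut $S_R$ into $2D$ slabs $I$ of height $R/D$. For a plank $T$ and a dyadic $L\ge1$, let $\cI_L(T)$ be the set of slabs in which the number of cubes of $\cQ$ meeting $T$ lies in $[L,2L)$. For $I\in\cI_L(T)$, call the pair $(T,I)$ \emph{short} if $\#\cI_L(T)<\log R$, and \emph{long} otherwise. A long pair has \emph{type} $(\alpha,m,L)$, where $\alpha$ and $m$ are dyadic, if $|a_T|\in[\alpha,2\alpha)$ and the number of planks $T'$ with $\theta(T')=\theta(T)$ and $|a_{T'}|\in[\alpha,2\alpha)$ lies in $[m,2m)$. There are $O(\log^3R)$ types.

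On a slab $I$, let $F_i^{\rm sh}$ be the part of $F_i$ coming from the short pairs $(T,I)$. Given one type for each $i$, let $G_i$ be the part of $F_i$ coming from the long pairs of that type. For $Q\in\cQ$, the triangle inequality gives
\begin{equation}\label{split}
b\lesssim\sum_i\|F_i^{\rm sh}\|_{L^p(Q)}+(\log R)^{O(1)}\max_{\text{types}}\Br(\vec G;Q).
\end{equation}

Suppose that the first term dominates for at least half of the cubes. Each plank belongs to $O(\log^2R)$ short pairs. Apply \eqref{anyslab} at scale $R/D$ on each slab, and use $\|\cdot\|_{q,R/D}\le\|\cdot\|_{q,R}$, (W1) and (W3). We obtain
\[
Pb^p\lesssim\sum_i\sum_I\|F_i^{\rm sh}\|_{L^p(I)}^p\lesssim\big(\A(R/D)\log R\big)^p,
\]
and \eqref{goal} follows from \eqref{pigeon}.

Otherwise, there are types $(\alpha_i,m_i,L_i)$ such that $\Br(\vec G;Q)\gtrapprox b$ for $\gtrapprox P$ cubes of $\cQ$. It remains to prove that $P^{1/p}b\lessapprox1$ in this case.

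\subsection{Establishing the Broad Estimate}
Let $\T_i$ be the set of planks that occur in $G_i$ on some slab. For $T\in\T_i$, let $Z(T)$ be the set of cubes of $\cQ$ that meet $T$ and lie in a slab of $\cI_{L_i}(T)$. Then $L_i\le\#Z(T)\lessapprox L_i$, and each slab $I$ contains a proportion at most $2/\log R$ of $Z(T)$.

For $B\subset Q\in\cQ$, let $M_i(Q)$ be the number of $T\in\T_i$ with $Q\in Z(T)$. Let $\mu_i(B)$ be the number of these planks that meet $B$. If $\mu_i(B)=0$, then $G_i$ is negligible on $B$. Pigeonholing again, we find $\cQ'\subset\cQ$ with $\#\cQ'\gtrapprox P$, and a union $X$ of cubes $B$ inside $\bigcup\cQ'$, such that $M_i(Q)\sim M_i\ge1$ on $\cQ'$, $\mu_i(B)\sim\mu_i\ge1$ on $X$, and
\begin{equation}\label{onX}
Pb^p\lessapprox\Br(\vec G;X)^p\le\prod_{i=1}^k\Big(\int_X|G_i|^p\Big)^{1/k}.
\end{equation}

Let $N_i\ge\#\T_i$ be the number of all planks with $\theta(T)\subset\tau_i$ whose dyadic parameters are $\alpha_i$ and $m_i$. Put
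\[
\lambda_i:=\delta L_i\lessapprox1,\qquad\omega_i:=\delta^{n-2}N_i/m_i\lesssim1,\qquad V_i:=\delta^{-n}N_i=\delta^{-2(n-1)}m_i\omega_i .
\]
The normalization $\|a\|=1$ and double counting give
\begin{equation}\label{basic}
\alpha_i\,\delta^{-(n-2)}m_i^{1/2}\omega_i^{1/q}\lesssim1,\qquad\qquad PM_i\lessapprox N_iL_i .
\end{equation}
A parameter written without its index denotes the geometric mean over $1\le i\le k$. For example, $\mu=(\mu_1\cdots\mu_k)^{1/k}$.

\smallskip
\emph{Three estimates on $X$.} On each $Q\in\cQ'$ only $O(M_i)$ planks contribute to $G_i$. By \eqref{L2}, (W1) and \eqref{basic},
\begin{equation}\label{x1}
\int_X|G_i|^2\lesssim\alpha_i^2PM_i\delta^{-(n-1)}\lessapprox\alpha_i^2\lambda_iV_i .
\end{equation}
Lemma~\ref{refined}, applied on each of the $2D$ slabs, gives
\begin{equation}\label{x2}
\int_X|G_i|^{p_0}\lessapprox\alpha_i^{p_0}\mu_i^{2/(n-2)}V_i .
\end{equation}
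Planks $T_1\in\T_1,\dots,T_k\in\T_k$ lie near hyperplanes with uniformly independent normals. Hence $\lessapprox\delta^{-(n-k)}$ cubes $B\subset Q$ meet all of them. Summing over the tuples of planks and over $Q\in\cQ'$, we get
\begin{equation}\label{x3}
\mu^k|X|\lessapprox PM^k\delta^{-(n-k)}\lessapprox\lambda V(\delta M)^{k-1}.
\end{equation}

We combine these estimates so that $\mu$ disappears. Put
\[
c_1:=\frac{(k-1)s-kn}{(k-1)(s-2)},\qquad c_2:=\frac{k(n-2)}{(k-1)(s-2)},\qquad c_3:=\frac{2}{(k-1)(s-2)}.
\]
These numbers are nonnegative, because $s\ge\frac{3n}2$. They satisfy
\[
c_1+c_2+c_3=1,\qquad 2c_1+p_0c_2=\frac{2s}{s-2}=p,\qquad\frac{2c_2}{n-2}=kc_3 .
\]
By H\"older's inequality,
\[
\int_X|G_i|^p\le\Big(\int_X|G_i|^2\Big)^{c_1}\Big(\int_X|G_i|^{p_0}\Big)^{c_2}|X|^{c_3}.
\]
Insert this into \eqref{onX} and use \eqref{x1}--\eqref{x3}. The result is
\begin{equation}\label{key}
P^{1/p}b\lessapprox\alpha V^{1/p}(\delta\lambda^\kappa M)^{1/s},\qquad\kappa:=\frac{(k-1)s-kn+2}{2(k-1)}.
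\end{equation}

\smallskip
\emph{The bound for $M$.} Apply Lemma~\ref{incidence} to the centers of the cubes in $\cQ$ and the axes of the planks, for every ordered pair of distinct families $\T_i,\T_{i'}$. Taking geometric means, and using $P\lessapprox NL/M$ in \eqref{sumdiff}, we obtain
\[
\lambda M^2\lessapprox\delta Nm,\qquad\qquad\lambda^{n+2}M^7\lessapprox\delta^2N^3m^4 .
\]
Since $N=\delta^{-(n-2)}m\omega$, these inequalities say that
\begin{equation}\label{Mbound}
\lambda^{\kappa_*}M\lessapprox m\,\omega^{1-\gamma_*}\delta^{\,s_*-2n+1}
\end{equation}
holds for the two triples
\[
(s_*,\kappa_*,\gamma_*)=\Big(\frac{3n+1}2,\ \frac12,\ \frac12\Big)\quad\text{and}\quad\Big(\frac{11n+1}7,\ \frac{n+2}7,\ \frac47\Big).
\]
It then holds for their convex combinations too. It also remains true if $s_*$ is decreased or if $\kappa_*$ or $\gamma_*$ is increased. We check that it holds for $(s,\kappa,\gamma)$.
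\begin{itemize}
\item If $k=3$ and $n=4$, then $(s,\kappa,\gamma)=(6,\frac12,1)$. Use the first triple.
\item If $k=3$ and $n\ge5$, give the second triple the weight $\frac7{3n-1}$. Then $s_*=s$ and $\kappa_*=\frac{5n-4}{6n-2}=\kappa$, while $\gamma_*=\frac12+\frac1{6n-2}<\frac{n+1}{2(n-2)}\le\gamma$.
\item If $k=5$, then $\kappa=\frac{9(n+2)}{56}$ and $\gamma=\frac{4n+1}{7(n-4)}$. Use the second triple.
\end{itemize}
Substitute \eqref{Mbound} into \eqref{key}, and recall that $\frac1p=\frac12-\frac1s$ and $\frac1q=\frac12-\frac\gamma s$. By \eqref{basic},
\[
P^{1/p}b\lessapprox\alpha\big(\delta^{-2(n-1)}m\omega\big)^{1/p}\big(\delta^{\,s-2n+2}m\,\omega^{1-\gamma}\big)^{1/s}=\alpha\,\delta^{-(n-2)}m^{1/2}\omega^{1/q}\lesssim1 .
\]
This proves Proposition~\ref{broad}, and with it Proposition~\ref{local}.\qed

\section{Completing the proof}\label{complete}
The exponents $p,q$ now vary. Let $\Sigma$ be the set of points $(\bar p,\bar q)\in[0,\frac12]^2$ for which \eqref{global} holds. By interpolation, H\"older's inequality and the trivial $L^\infty$ bound, $\Sigma$ is convex and is preserved when either coordinate increases. The Strichartz estimate \cite{St} says that $(\frac1n,0)\in\Sigma$. Let $\mathsf P_k=(\bar p_k,\bar q_k)$ be the point \eqref{corner}.

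The next two subsections are standard arguments from \cite{T} and \cite{TVV}. We write them out for the cone.

\subsection{Removing the $\varepsilon$}
\begin{lemma}\label{removal}
If $\bar p>\bar p_k$, then $(\bar p,\bar q_k)\in\Sigma$.
\end{lemma}

\begin{proof}
In this proof $p,q$ are the exponents \eqref{corner}. Call a family of $J$ balls $B_j$ of radius $\rho\ge1$ \emph{sparse} if the centers $z_j$ are $(J\rho)^{n+2}$-separated. We claim that a sparse family satisfies
\begin{equation}\label{sparse}
\|Ef\|_{L^p(\bigcup B_j)}\lesssim_\varepsilon\rho^\varepsilon\|f\|_q .
\end{equation}
Let $\varphi$ be a Schwartz function with $|\varphi|\ge1$ on the unit ball and with small Fourier support. Put $\varphi_j(z):=\varphi((z-z_j)/\rho)$ and $F_j:=\varphi_jEf$. The Fourier transform of $F_j$ is supported within $O(\rho^{-1})$ of the cone. Slicing this region into translates of the cone and using \eqref{anyslab}, we get $\|F_j\|_{L^p(B_j)}\lesssim\rho^{\varepsilon-1/q'}\|\widehat{F_j}\|_q$. As $q\le p$, it suffices to prove
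\[
\Big(\sum_j\|\widehat{F_j}\|_q^q\Big)^{1/q}\lesssim\rho^{1/q'}\|f\|_q .
\]
By interpolation we need only the analogous bounds with $q$ replaced by $\infty$ and by $2$. The first is immediate. For the second, insert in $E$ a smooth cutoff equal to $1$ on $\Omega$, so that the kernel of $EE^*$ is $O((1+|z-z'|)^{-1})$. The operator $\varphi_jEE^*\overline{\varphi_{j'}}$ has norm $O(\rho)$ if $j=j'$, by \eqref{L2}. If $j\ne j'$, its Hilbert--Schmidt norm is $O(\rho^{n+2}|z_j-z_{j'}|^{-1})=O(1/J)$. Schur's test proves the bound, and hence \eqref{sparse}.

Tao's covering lemma \cite[Lemma 3.3]{T} states that, for each integer $\ell\ge1$, a union of $S$ unit cubes can be covered by $O(\ell S^{1/\ell})$ sparse families of radius $O(S^{C^\ell})$. Let $\|f\|_q=1$, and take any $S$ unit lattice cubes on each of which $\sup|Ef|\ge\alpha$. Derivatives of $Ef$ are extensions of bounded multiples of $f$. So Sobolev's inequality on each cube and \eqref{sparse} give
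\[
S\alpha^p\lesssim_{\ell,\varepsilon}S^{1/\ell+\varepsilon pC^\ell}.
\]
Choose $\ell$ large and then $\varepsilon$ small. For every $p_1>p$ and $\alpha\lesssim1$, it follows that $|\{|Ef|\ge\alpha\}|\lesssim\alpha^{-p_1}$. Since $Ef$ is bounded, the lemma follows.
\end{proof}

\subsection{The Scaling Line}
\begin{lemma}\label{line}
If $\bar p_3<\bar p<\frac1n$ and $n\bar p+(n-2)\bar q=1$, then $(\bar p,\bar q)\in\Sigma$.
\end{lemma}

\begin{proof}
Here $2<q<p<4$. For two sectors $\tau,\tau'$ of unit width with disjoint closures, consider the bilinear estimate
\begin{equation}\label{bil}
\|Ef_\tau\,Ef_{\tau'}\|_{p_1/2}\lesssim\|f_\tau\|_{q_1}\|f_{\tau'}\|_{q_1}.
\end{equation}
Wolff \cite[Theorem 1]{Wol} proved it for $q_1=2$ and $\bar p_1>\frac1{n+2}$. (He takes heights in $[1,2]$. Two small pieces of the cone with different directions can be moved there by a Lorentz transformation and a dilation.) The estimate also holds on $\Sigma$. By Lemma~\ref{removal} and interpolation, it holds inside the triangle with vertices $\mathsf P_3$, $(\frac1n,0)$ and $(\frac1{n+1},0)$. This triangle lies below the scaling line and has one side on it. So \eqref{bil} holds with $p_1=p$ and some $q_1<q$.

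Write $\tau\sim\tau'$ if the two sectors have the same width $\sigma$ and are not adjacent, but their parents are adjacent. Put $|\tau|:=\sigma^{n-2}$. Then $(Ef)^2=\sum_\sigma\sum_{\tau\sim\tau'}Ef_\tau Ef_{\tau'}$. By \eqref{rescale} and \eqref{bil},
\[
\|Ef_\tau Ef_{\tau'}\|_{p/2}\lesssim|\tau|^{2/q-2/q_1}\|f_\tau\|_{q_1}\|f_{\tau'}\|_{q_1}.
\]
For fixed $\sigma$, the first $n-1$ frequency coordinates $(rv,r)$ of this product satisfy $|v-v_\tau|\lesssim\sigma$ and $r\sim1$. Smooth cutoffs to these regions have bounded overlap and uniformly integrable kernels. Interpolation between $L^1$ and $L^2$ therefore bounds the $L^{p/2}$ norm of the sum by the $\ell^{p/2}$ sum of the norms. If $|f|\le1_A$, we obtain
\begin{align*}
\Big\|\sum_{\tau\sim\tau'}Ef_\tau Ef_{\tau'}\Big\|_{p/2}^{p/2}
&\lesssim|\tau|^{p/q-p/q_1}\sum_\tau|A\cap\tau|^{p/q_1}\\
&\lesssim|A|^{p/q}\min\Big\{\Big(\frac{|A|}{|\tau|}\Big)^{p/q_1-p/q},\ \Big(\frac{|\tau|}{|A|}\Big)^{p/q-1}\Big\}.
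\end{align*}
Both exponents in the minimum are positive. Summing over dyadic $\sigma$ gives $\|Ef\|_p\lesssim|A|^{1/q}$. This holds on an open segment of the scaling line on which $q<p$, so the Marcinkiewicz theorem gives the strong type estimate.
\end{proof}

\subsection{The Range of Exponents}
\begin{proof}[Proof of Theorem~\ref{main}]
For $k=3$, use the Strichartz estimate if $\bar p\ge\frac1n$, and Lemma~\ref{line} otherwise.

Let $k=5$. Since $(N_5)$ implies $(N_3)$, we may assume $\bar p_5<\bar p\le\bar p_3$. The function $n\bar p+(n-4)\bar q$ equals $1$ at $\mathsf P_5$ and is less than $1$ at $\mathsf P_3$. So $(\bar p,\bar q)$ lies strictly above the segment $\mathsf P_5\mathsf P_3$. Some point of this segment therefore has first coordinate less than $\bar p$ and second coordinate at most $\bar q$. Lemma~\ref{removal} and convexity give $(\bar p,\bar q)\in\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{wang}]
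Put $a:=a_{n,k}$, $s:=1/\bar p$ and
\[
d:=\frac12-\frac1{p(n,k)}=\frac3{4n+1+2a}.
\]
We first show that $\bar p>d$. If $q\ge q(n,k)$, this is the hypothesis. Otherwise
\[
\bar q<d-\frac{2-6d}{4n-8}\le\frac d3 .
\]
Then $\bar p\le d$ would give $n\bar p+(n-2)\bar q\le\frac{4n-2}3d<1$. This contradicts $(N_3)$, which follows from $(N_k)$. Using also $(N_k)$ and $\bar q\le\bar p$, we conclude that
\begin{equation}\label{srange}
s<\frac{4n+1+2a}3\qquad\text{and}\qquad s\le2n+1-\max(k,3).
\end{equation}

If $s<s_3$, Theorem~\ref{main} applies. Suppose that $s\ge s_3$. For $n=4,5$ we have $s_3=2n-2$, which forces $\bar p=\bar q=\frac1{2n-2}$. These are the two excluded triples.

For $n\ge6$ we have $s>\frac{3n+1}2$. Then \eqref{srange} gives $n\ge2k$ and $4a>n+1\ge2k+1$. But for $k=2,3,4$ and $n\ge2k$, the number $4a$ is at most
\[
4\cdot\tfrac45<5,\qquad8\cdot\tfrac67<7,\qquad12\cdot\tfrac89\cdot\tfrac{10}{11}\cdot\tfrac{12}{13}<9,
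\]
respectively. Hence $k\ge5$ and $n\ge10$, and $(N_5)$ holds.

It remains to show that $s<s_5$. If not, \eqref{srange} gives $k-1\le\frac{3n-1}7$ and $a>\frac{10n-8}{28}$. On the other hand, $(\frac{2i}{2i+1})^2\le\frac i{i+1}$ and $\frac k{n-1}\le\frac n{2(n-1)}\le\frac59$. Therefore
\[
a\le(k-1)\Big(\frac k{n-1}\Big)^{1/2}\le\frac34\cdot\frac{3n-1}7=\frac{9n-3}{28}<\frac{10n-8}{28},
\]
a contradiction. So $s<s_5$, and Theorem~\ref{main} applies with $k=5$.
\end{proof}

\end{document}
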